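\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\Lout}{\Lambda_{\mathrm{out}}}
\newcommand{\Lin}{\Lambda_{\mathrm{in}}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\kb}[2]{\ket{#1}\bra{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

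\title{Sharp bounds for the failure of Tsirelson's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that quantum commuting correlations with $k$ outputs exceed the quantum bound of any Bell functional by a factor of at most $16\sqrt k$, and that this order is optimal. Specifically, for every $k$ we construct a nonlocal game with $k$ outputs which has a perfect commuting strategy, although no finite-dimensional strategy wins with probability greater than $18/\sqrt k$. When instead one party is limited to $n$ inputs, the largest possible factor has order $n$, and it is again attained by games with perfect commuting strategies. As an application, a semidefinite program approximates the quantum value of a game with $k$ outputs within a factor $O(\sqrt k)$, and no algorithm approximates it within a factor $o(\sqrt k)$.
\end{abstract}

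\section{Introduction}

Tsirelson \cite{tsirelson} described the statistics of a bipartite quantum experiment in two ways: by measurements on the factors of a tensor product, and by commuting measurements on a single Hilbert space. The first description leads, after taking a closure, to the set $C_{qa}$ of \textit{quantum approximate} correlations. The second leads to the set $C_{qc}$ of \textit{quantum commuting} correlations. These sets are the state spaces of the minimal and commuting tensor products of two finite-dimensional operator systems \cite{kptt,lupini}, and their equality is equivalent to the conjectures of Connes and Kirchberg \cite{junge,fritz,ozawa}. Equality was disproved in \cite{mipre}. More recently, the construction of a non-hyperlinear group \cite{thom,alt} has been followed by an explicit counterexample in the form of a linear system game \cite{gyz}. When they characterized $C_{qc}$ through abstract projections in operator systems, Araiza and Russell \cite{ar} drew attention to the lack of sharp estimates on the numbers of inputs and outputs for which the two sets differ. One may ask for which sizes there is any difference at all (see \cite{sync} for recent work), and one may ask how large the difference can be at a given size. Our aim is to answer the second question, up to universal constants, in each of the two parameters.

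In this paper the difference is measured in the way that is customary for Bell violations. For a real linear functional $f$ on correlations, let $\omega_t(f)$ be the supremum of $|f|$ over $C_t$. Let $\Lout(k)$ be the supremum of $\omega_{qc}(f)/\omega_{qa}(f)$ over all functionals with $k$ outputs, and let $\Lin(n)$ be the supremum over all functionals in which the first party has $n$ inputs. The negative answer to Tsirelson's problem says that these numbers are eventually greater than $1$. Our main result is that
\[
\frac{\sqrt k}{18}\le \Lout(k)\le 16\sqrt k
\qquad\text{and}\qquad
cn\le \Lin(n)\le 2n-1,
\]
where $c>0$ is a universal constant. The upper bound on $\Lout$ is an inequality of Grothendieck type, and its proof uses only strategies of local dimension $3k+1$ (Theorem \ref{thm: upper}). Both lower bounds are attained by nonlocal games which commuting players win with certainty (Theorems \ref{thm: outputs} and \ref{thm: inputs}). The two parameters behave differently. For a given number of outputs, finite-dimensional entanglement imitates commuting correlations almost quadratically better than shared randomness does. For a given number of inputs, it can fail to beat the guessing of one party's input by more than a constant factor. We also show that $\sqrt k$ is the order of the approximation ratio at which the quantum value of a game passes from polynomial time to uncomputability (Theorem \ref{thm: computability}). We do not determine the smallest scenarios in which $C_{qa}\ne C_{qc}$, nor the growth of the ratio when the inputs of both parties are limited.

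Several earlier results bear on ours. The only previous lower bounds we know come from parallel repetition of a fixed counterexample, which gives $k^{\epsilon}$ and $n^{\epsilon}$ for a small $\epsilon>0$; see also \cite{dong,nz} for versions of \cite{mipre} with short answers or short questions. Upper bounds of order $k$ and $n$ follow from a comparison with local correlations \cite{jp,pv}. That comparison cannot give $\sqrt k$, since quantum values may exceed local values by a factor of order $k/\log^2k$ \cite{brsw}. Likewise the classical value of a game is NP-hard to approximate within $k^{1-\epsilon}$ \cite{mz}, so the classical and quantum thresholds have different exponents. Semidefinite programs were rounded to entangled strategies for unique games in \cite{krt}. Our upper bound combines the Gaussian polar rounding of \cite{bks}, Rietz's proof of Grothendieck's inequality \cite{rietz}, and a state of the kind used in \cite{jp}. Our game with few outputs is a variant of the subspace tests of Khot and Safra \cite{ks} and of Khot, Minzer and Safra \cite{kms}, and we use their covering argument together with H{\aa}stad's Fourier decoding \cite{hastad}. The main new step there is an operator-valued inequality for the first Fourier level, valid for arbitrary states (Proposition \ref{prop: level one}). It relies on a change of density modelled on Pisier's theory of the operator Hilbert space \cite{oh}. The conditioning argument for games with few inputs is in the spirit of \cite{fk,jpy}.

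The paper proceeds as follows. Section \ref{sec: prelim} fixes notation and states the results we quote. In Section \ref{sec: simulation} we simulate commuting correlations in finite dimensions and obtain the upper bounds. Section \ref{sec: outputs} constructs the extremal games with few outputs, and Section \ref{sec: inputs} those with few inputs. Section \ref{sec: applications} contains the applications to operator systems and to computability.

\section{Preliminaries}\label{sec: prelim}

All input and output sets are finite, and the two parties, Alice and Bob, may have different ones. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the unnormalized trace and Hilbert--Schmidt norms.

\begin{defn}
A correlation $p=\{p(a,b|x,y)\}$ belongs to $C_{qc}$ if $p(a,b|x,y)=\bra\psi E_{x,a}F_{y,b}\ket\psi$ for a unit vector $\psi$ and projection-valued measures (PVMs) $\{E_{x,a}\}_a$, $\{F_{y,b}\}_b$ with $E_{x,a}F_{y,b}=F_{y,b}E_{x,a}$. It belongs to $C_q$ if $p(a,b|x,y)=\bra\psi E_{x,a}\otimes F_{y,b}\ket\psi$ for positive operator-valued measures (POVMs) on finite-dimensional spaces. The set $C_{qa}$ is the closure of $C_q$, and $C_{loc}$ is the convex hull of the deterministic correlations.
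\end{defn}

These sets are convex, and $C_{loc}\subset C_q\subset C_{qa}\subset C_{qc}$. If the PVMs $\{E_{x,a}\}_a$ and $\{F_{y,b}\}_b$ lie in a C*-algebra with a tracial state $\tau$, then $\{\tau(E_{x,a}F_{y,b})\}\in C_{qc}$, as one sees by letting them act on the left and right of the GNS space.

\begin{defn}
A \textit{Bell functional} is a real linear functional $f(p)=\sum f(a,b|x,y)p(a,b|x,y)$, and we put $\omega_t(f)=\sup_{p\in C_t}|f(p)|$. A \textit{game} is a functional with coefficients $\pi(x,y)V(a,b|x,y)$, where $\pi$ is a probability distribution and $V(a,b|x,y)\in[0,1]$ is the probability that the referee accepts. We define $\Lout(k)$ as the least $\lambda$ such that $\omega_{qc}(f)\le\lambda\omega_{qa}(f)$ whenever both parties have $k$ outputs. We define $\Lin(n)$ in the same way for functionals in which Alice has $n$ inputs.
\end{defn}

Replacing $V$ by the indicator function of $\{V=1\}$ preserves perfect strategies and increases no value. Our games with $\omega_{qc}=1$ may therefore be given a deterministic rule.

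\begin{rem}[Normal form]\label{rem: normal form}
For a positive semidefinite matrix $D$ and self-adjoint matrices $X,Y$, put
\[
\ip XY_D=\Tr(XDYD).
\]
This is a real positive semidefinite symmetric form. It is nonnegative when $X,Y\ge0$, and hence $|\ip XY_D|\le\ip{|X|}{|Y|}_D$. By the Schmidt decomposition, $C_q$ consists exactly of the correlations $\ip{E_{x,a}}{F_{y,b}}_D$, where the POVMs lie in a common matrix algebra and $\Tr D^2=1$. We may always take $D$ invertible. When $\Tr D^2=1$, we have $|\Tr(XDYD)|\le\|X\|\|Y\|$ and $\|DXD\|_1\le\|XD\|_2$ for all matrices $X,Y$.
\end{rem}

The following standard fact turns an approximate decomposition of a state into a measurement.

\begin{lem}\label{lem: rounding}
Let $\sigma$ be a density matrix and let $\sigma_b\ge0$ satisfy $\|\sum_b\sigma_b-\sigma\|_1\le\delta$. Then there is a POVM $\{F_b\}$ with $\sum_b\|\sigma^{1/2}F_b\sigma^{1/2}-\sigma_b\|_1\le2\sqrt\delta+\delta$.
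\end{lem}

\begin{proof}
Put $S=(\sum_b\sigma_b)^{1/2}$ and choose a POVM with $\sigma_b=SF_bS$. The Powers--St{\o}rmer inequality \cite{ps} shows that $\Delta=S-\sigma^{1/2}$ has $\|\Delta\|_2^2\le\delta$. Now
\[
\sigma_b-\sigma^{1/2}F_b\sigma^{1/2}=\Delta F_b\sigma^{1/2}+\sigma^{1/2}F_b\Delta+\Delta F_b\Delta,
\]
and $\sum_b\|XF_bY\|_1\le\|X\|_2\|Y\|_2$ for all $X,Y$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{defn}
A \textit{linear system} $\Sys$ consists of a finite set $J$ of variables, finitely many equations $e$ over $\F_2$ of the form $\sum_{j\in S_e}z_j=b_e$ with $\emptyset\ne S_e\subset J$, and a probability distribution $\mu$ of full support on the equations. Its \textit{width} is $\max_e|S_e|$, and $\Sigma_e\subset\F_2^{S_e}$ denotes the set of solutions of $e$. In the game $G(\Sys)$, one player receives $e\sim\mu$ and returns $z\in\Sigma_e$, while the other receives a uniformly random $j\in S_e$ and returns a bit. They win if this bit is $z_j$.

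A \textit{tracial solution} is a family $\{X_j\}_{j\in J}$ of self-adjoint unitaries in a C*-algebra $\mathcal A$ with a tracial state such that, for every $e$, the $X_j$ with $j\in S_e$ commute and have product $(-1)^{b_e}$.
\end{defn}

\begin{thm}[\cite{gyz}]\label{thm: gyz}
There is a linear system $\Sys_0$ with $\omega_{qc}(G(\Sys_0))=1$ and $\omega_{qa}(G(\Sys_0))<1$.
\end{thm}

The system $\Sys_0$ has a tracial solution. Indeed, by \cite{cls} the distinguished central involution of its solution group is nontrivial, and we may take for $\mathcal A$ the summand of the reduced group C*-algebra on which this involution equals $-1$.

A \textit{projection game} is one in which, for each pair of inputs, an output of the first player is compatible with at most one output of the second. The games $G(\Sys)$ are of this kind. We write $G^{\otimes t}$ for the game in which $t$ independent instances of $G$ must all be won.

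\begin{thm}[\cite{dsv}]\label{thm: dsv}
For all $\gamma,\epsilon>0$ there is $t$ such that every projection game $G$ with $\omega_{qa}(G)\le1-\gamma$ satisfies $\omega_{qa}(G^{\otimes t})\le\epsilon$.
\end{thm}

\section{Simulation of quantum commuting correlations}\label{sec: simulation}

In this section we prove the upper bounds. A commuting strategy with $k$ outputs assigns $k$ orthogonal vectors to each input. We move these vectors into dimension $3k$ at a constant cost, and then turn them into measurements at a cost of $\sqrt{3k}$.

\begin{defn}
For a Bell functional $f$ with outputs $1,\dots,k$, let
\begin{equation}\label{eqn: Gamma}
\Gamma(f)=\sup\sum_{x,y,a,b}f(a,b|x,y)\sqrt{\alpha_x(a)\beta_y(b)}\,\re\bra bV_y^*U_x\ket a .
\end{equation}
The supremum is over probability vectors $\alpha_x,\beta_y$, Hilbert spaces $H$, and contractions $U_x,V_y:\C^k\to H$. Let $\Gamma_d(f)$ be the same supremum with $H=\C^d$.
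\end{defn}

Changing the sign of every $U_x$ shows that these suprema also bound the absolute value of the sum. For a commuting strategy, the vectors $E_{x,a}\psi$ with $x$ fixed are orthogonal and their squared norms sum to $1$. They are therefore of the form $\sqrt{\alpha_x(a)}\,U_x\ket a$, and similarly for Bob. Hence
\begin{equation}\label{eqn: qc below Gamma}
\omega_{qc}(f)\le\Gamma(f).
\end{equation}

\begin{lem}\label{lem: dimension}
$\Gamma(f)\le2\Gamma_{3k}(f)$.
\end{lem}

\begin{proof}
Fix data as in \eqref{eqn: Gamma} and put $d=3k$. By adding a separate orthogonal summand to $H$ for each input, we can make all $U_x,V_y$ isometries without changing any $V_y^*U_x$. We may also assume $H=\C^N$. Let $Z$ be a $d\times N$ matrix of independent centered complex Gaussians of variance $1/d$. For an isometry $U:\C^k\to\C^N$, write the polar decomposition $ZU=\widetilde U|ZU|$. Then $\widetilde U:\C^k\to\C^d$ is almost surely an isometry.

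By unitary invariance, $\E|ZU|=\theta I$ for a scalar $\theta$ independent of $U$. A uniformly chosen singular value $s$ of $ZU$ has $\E s=\theta$, $\E s^2=1$ and $\E s^4=1+k/d=4/3$. H\"older's inequality gives $1\le\theta^{2/3}(4/3)^{1/3}$, so $\theta^2\ge3/4$.

Let $V$ be another isometry. The matrix $Z(I-UU^*)V$ is centered and independent of $ZU$, so $\E(ZV)^*\widetilde U=V^*U\,\E|ZU|=\theta V^*U$. Setting $R_U=\widetilde U-\theta ZU$, we obtain
\[
\theta^2V^*U=\E\,\widetilde V^*\widetilde U-\E\,R_V^*R_U .
\]
The case $V=U$ shows that $R_U$, as a map from $\C^k$ to the space of square-integrable random vectors in $\C^d$, has norm $\sqrt{1-\theta^2}$. Substituting into \eqref{eqn: Gamma} gives $\theta^2\Gamma(f)\le\Gamma_d(f)+(1-\theta^2)\Gamma(f)$. Since $\Gamma(f)$ is finite and $2\theta^2-1\ge1/2$, the lemma follows.
\end{proof}

\begin{lem}\label{lem: measurements}
Given data as in \eqref{eqn: Gamma} with $H=\C^d$, there are positive matrices $D,E^\pm_{x,a},F^\pm_{y,b}\in M_{d+1}$ with $\Tr D^2=1$, $\sum_a(E^+_{x,a}+E^-_{x,a})\le I$ and $\sum_b(F^+_{y,b}+F^-_{y,b})\le I$, such that
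\[
\ip{E^+_{x,a}-E^-_{x,a}}{F^+_{y,b}-F^-_{y,b}}_D=d^{-1/2}\sqrt{\alpha_x(a)\beta_y(b)}\,\re\bra bV_y^*U_x\ket a .
\]
\end{lem}

\begin{proof}
On $\C\ket0\oplus\C^d$ put $D=2^{-1/2}(1\oplus d^{-1/2}I_d)$. Let $u_{x,a}=U_x\ket a$ and $E^\pm_{x,a}=\kb{\xi^\pm}{\xi^\pm}$, where $\xi^\pm=2^{-1/2}(u_{x,a}\pm\sqrt{\alpha_x(a)}\ket0)$. Then
\[
\sum_a(E^+_{x,a}+E^-_{x,a})=1\oplus U_xU_x^*,\qquad
E^+_{x,a}-E^-_{x,a}=\sqrt{\alpha_x(a)}\,\big(\kb{u_{x,a}}0+\kb0{u_{x,a}}\big).
\]
Define $F^\pm_{y,b}$ in the same way from $V_y$ and $\beta_y$. The formula follows by taking the trace.
\end{proof}

\begin{thm}\label{thm: upper}
Let $k\ge2$. Every game $G$ with $k$ outputs satisfies $\omega_{qc}(G)\le\Gamma(G)\le2\sqrt{3k}\,\omega_{qa}(G)$. Every Bell functional $f$ with $k$ outputs satisfies $\omega_{qc}(f)\le16\sqrt k\,\omega_{qa}(f)$.
\end{thm}

\begin{proof}
Take $d=3k$ in Lemma \ref{lem: measurements}. For a game, enlarge the families $\{E^+_{x,a}+E^-_{x,a}\}_a$ and $\{F^+_{y,b}+F^-_{y,b}\}_b$ to POVMs. The resulting correlation dominates the array in that lemma entrywise. The coefficients of $G$ are nonnegative, so $\Gamma_d(G)\le\sqrt d\,\omega_{qa}(G)$. Now use \eqref{eqn: qc below Gamma} and Lemma \ref{lem: dimension}.

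For general $f$, write $f=f_0+f_1$, where
\[
f_1(a,b|x,y)=f(k,b|x,y)+f(a,k|x,y)-f(k,k|x,y).
\]
For $p\in C_{qc}$, the number $f_1(p)$ is a signed sum of values of $f$ at three local correlations, obtained from $p$ by making one or both parties always answer $k$. So $|f_1(p)|\le3\omega_{qa}(f)$. Enlarge each of the families $\{E^\pm_{x,a}\}_a$, $\{F^\pm_{y,b}\}_b$ to a POVM by adding its defect to the output $k$. This gives four correlations $p^{\epsilon,\delta}\in C_q$, where $\epsilon,\delta=\pm1$. We have $\sum\epsilon\delta f_1(p^{\epsilon,\delta})=0$, because each of the three terms is independent of $\epsilon$ or of $\delta$. Moreover $f_0$ vanishes when $a=k$ or $b=k$. Therefore
\[
\sum_{\epsilon,\delta}\epsilon\delta f(p^{\epsilon,\delta})=\sum_{x,y,a,b}f_0(a,b|x,y)\ip{E^+_{x,a}-E^-_{x,a}}{F^+_{y,b}-F^-_{y,b}}_D ,
\]
and so $\Gamma_d(f_0)\le4\sqrt d\,\omega_{qa}(f)$. We conclude that $\omega_{qc}(f)\le(8\sqrt{3k}+3)\omega_{qa}(f)\le16\sqrt k\,\omega_{qa}(f)$.
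\end{proof}

The bound in terms of inputs is well known and needs no entanglement.

\begin{prop}\label{prop: upper inputs}
If Alice has $n$ inputs, then $\omega_{qc}(f)\le(2n-1)\omega_{loc}(f)$.
\end{prop}

\begin{proof}
Let $p\in C_{qc}$. Let $p^0$ be obtained from $p$ by making Alice always give a fixed output, and let $p^x$ be obtained by making her do so on every input other than $x$. These correlations are local, since her output on the input $x$ can be sampled in advance and shared. Finally $p=\sum_xp^x-(n-1)p^0$.
\end{proof}

\section{Games with few outputs}\label{sec: outputs}

We now show that Theorem \ref{thm: upper} is sharp. The players are asked for a few linear combinations of the variables in many copies of a linear system, and the referee compares half of their output bits. Fourier analysis reduces the winning probability to a single family of coefficients. We bound the large spectral parts of these coefficients by parallel repetition, and the small parts by a fourth moment estimate.

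Throughout the section, $k=4^h\ge16$ and $K=\F_2^{2h}$. The symbol $\E_s$ denotes the average over $s\in K\setminus\{0\}$. We fix a linear system $\Sys$ of width at most $w$ and an integer $r$.

A \textit{context} is a tuple $U=(u_1,\dots,u_r)$ in which each $u_i$ is an equation or a variable. For a variable $j$ we put $S_j=\{j\}$ and $\Sigma_j=\F_2$. Let $\Sigma_U=\prod_i\Sigma_{u_i}$. Let $\mathcal L_U$ be the $\F_2$-vector space with basis consisting of the constant $1$ and formal variables $\zeta_{i,j}$, where $i\le r$ and $j\in S_{u_i}$. Evaluation identifies each $z\in\Sigma_U$ with a linear functional on $\mathcal L_U$. Let $\mathcal N_U\subset\mathcal L_U$ be spanned by $1$ and by the sums $\sum_{j\in S_{u_i}}\zeta_{i,j}$ for which $u_i$ is an equation. Then $\Sigma_U$ is a coset of the annihilator $\mathcal N_U^\perp\subset\mathcal L_U^*$.

Put $\mathcal Q_U=\Hom(K,\mathcal L_U)$. For $c\in\mathcal Q_U$, the \textit{question} $q(U,c)$ consists of the formal expressions $c(s)$, $s\in K$, together with those pairs $(i,u_i)$ for which at least two of the variables $\zeta_{i,j}$ occur in these expressions. Thus, if $V$ is obtained from $U$ by replacing some equations by one of their variables, then
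\begin{equation}\label{eqn: same question}
q(U,c)=q(V,c)\qquad\text{for all }c\in\mathcal Q_V\subset\mathcal Q_U .
\end{equation}

\begin{defn}\label{defn: game}
In the game $G_{k,r}(\Sys)$, the referee draws a context $U\sim\mu^r$, a uniformly random subspace $R\subset K$ of dimension $h$, and a uniformly random $c\in\mathcal Q_U$. Independently of $c$, he draws $g$ uniformly from $\{g\in\mathcal Q_U:g(R)\subset\mathcal N_U\}$. Alice receives $q(U,c)$ and returns $a\in K$. Bob receives $q(U,c+g)$ and returns $b\in K$. They win if
\[
(a+b)\cdot s=z_0(g(s))\qquad\text{for all }s\in R,
\]
where $z_0\in\Sigma_U$ is arbitrary. The right-hand side does not depend on $z_0$.
\end{defn}

\begin{lem}\label{lem: completeness}
If $\Sys$ has a tracial solution, then $\omega_{qc}(G_{k,r}(\Sys))=1$.
\end{lem}

\begin{proof}
Work in $\mathcal A^{\otimes r}$ with the product trace. Let $X$ be the unitary representation of $\mathcal L_U$ which sends the constant $1$ to $-I$ and sends $\zeta_{i,j}$ to the copy of $X_j$ in the $i$th factor. The operator $X(v)$ depends only on the expression $v$, and $X(v)=(-1)^{z_0(v)}$ for $v\in\mathcal N_U$. On the question $q(U,c)$, both players use the PVM $\{P^c_a\}_{a\in K}$ determined by $X(c(s))=\sum_a(-1)^{a\cdot s}P_a^c$. For $s\in R$ we have $X((c+g)(s))=(-1)^{z_0(g(s))}X(c(s))$. Hence $P^c_aP^{c+g}_b=0$ unless $(a,b)$ wins.
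\end{proof}

Fix now a finite-dimensional strategy in the form of Remark \ref{rem: normal form}, with $D$ invertible. Let $\{E^c_a\}_a$ be Alice's POVM on the question $q(U,c)$, and put $A_c(s)=\sum_a(-1)^{a\cdot s}E^c_a$. For every context $U$, define
\[
A^U_{s,z}=\E_{c\in\mathcal Q_U}(-1)^{z(c(s))}A_c(s)\qquad(s\ne0,\ z\in\Sigma_U).
\]
For fixed $s$, these are distinct Fourier coefficients of the function $c\mapsto A_c(s)$, whose values are self-adjoint contractions. They are self-adjoint, and Parseval's identity gives
\begin{equation}\label{eqn: parseval}
\sum_z(A^U_{s,z})^2\le I .
\end{equation}
With $U\sim\mu^r$, put
\[
W_A=\E_U\E_s\sum_z\ip{A^U_{s,z}}{A^U_{s,z}}_D,\qquad
\kappa=\E_U\E_s\sum_z\ip{(A^U_{s,z})^2}{(A^U_{s,z})^2}_D .
\]
Define $B_c(s)$, $B^U_{s,z}$ and $W_B$ in the same way from Bob's POVMs.

\begin{lem}\label{lem: fourier}
The strategy wins with probability at most $2/\sqrt k+\sqrt{W_AW_B}$.
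\end{lem}

\begin{proof}
The indicator of winning is the average over $s\in R$ of $(-1)^{(a+b)\cdot s+z_0(g(s))}$. The term $s=0$ contributes $2^{-h}=k^{-1/2}$. Conditioned on $s\ne0$, the vector $s$ is uniform in $K\setminus\{0\}$, and $R$ is uniform among the subspaces of dimension $h$ containing $s$.

Fix $U$ and $s\neq0$. Identify $\mathcal Q_U^*$ with $K\otimes\mathcal L_U^*$ by $(s'\otimes z)(c)=z(c(s'))$, and write $\widehat A(\chi),\widehat B(\chi)$ for the Fourier coefficients of $c\mapsto A_c(s)$ and $c\mapsto B_c(s)$. The subspace from which $g$ is drawn has annihilator $R\otimes\mathcal N_U^\perp$. Hence
\[
\E_{c,g}(-1)^{z_0(g(s))}\ip{A_c(s)}{B_{c+g}(s)}_D=\sum_{\chi\in s\otimes z_0+R\otimes\mathcal N_U^\perp}\ip{\widehat A(\chi)}{\widehat B(\chi)}_D .
\]
The indices $\chi=s\otimes z$ with $z\in\Sigma_U$ occur for every $R$. After averaging over $U$ and $s$, their contribution has absolute value at most $\sqrt{W_AW_B}$.

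Suppose that another index $\chi$ occurs for some $R$. Regarded as a map $\mathcal L_U\to K$, the tensor $\chi+s\otimes z_0$ then has a vector $s'\notin\{0,s\}$ in its range, and $\chi$ can occur only when $s'\in R$. This has probability $(2^h-2)/(k-2)\le k^{-1/2}$. Since $\sum_\chi|\ip{\widehat A(\chi)}{\widehat B(\chi)}_D|\le1$ by Cauchy--Schwarz and Parseval, these indices contribute at most $k^{-1/2}$.
\end{proof}

\begin{lem}\label{lem: collision}
If $r=tN$, then $\kappa\le\omega_{qa}(G(\Sys)^{\otimes t})+tk^w/\sqrt N$.
\end{lem}

\begin{proof}
Fix $s\ne0$, and divide the $r$ positions into $t$ blocks of size $N$. Given $U$, form a random context $V$ as follows. In each block choose a uniformly random position, and replace the equation there by a uniformly random one of its variables.

We compare two distributions on $\mathcal Q_U^2$: the uniform one, and the one obtained by drawing $V$ and then a uniform pair in $\mathcal Q_V^2$. Under the uniform distribution, the coefficients of the different $\zeta_{i,j}$ in a pair $(c,c')$ are independent, and each vanishes with probability $k^{-2}$. The density of the second distribution is the product over the blocks of $N^{-1}\sum_i\varphi_i$, where
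\[
\varphi_i=\frac{k^{2(|S_{u_i}|-1)}}{|S_{u_i}|}\sum_{j\in S_{u_i}}\mathbf 1\big[\text{no $\zeta_{i,j'}$ with $j'\ne j$ occurs in $c$ or $c'$}\big].
\]
The $\varphi_i$ are independent, have mean $1$, and take values in $[0,k^{2w}]$, so their variances are at most $k^{2w}$. The density is therefore within $tk^w/\sqrt N$ of $1$ in $L^1$.

By \eqref{eqn: parseval} and Remark \ref{rem: normal form}, the function
\[
(c,c')\longmapsto\Tr\Big(\sum_{z\in\Sigma_U}(-1)^{z(c(s)+c'(s))}(A^U_{s,z})^2\,D\,A_c(s)A_{c'}(s)\,D\Big)
\]
has absolute value at most $1$. Its mean under the first distribution is $\sum_z\ip{(A^U_{s,z})^2}{(A^U_{s,z})^2}_D$. By \eqref{eqn: same question}, its mean under the second is
\begin{equation}\label{eqn: decoded}
\E_V\sum_{z\in\Sigma_U}\ip{(A^U_{s,z})^2}{(A^V_{s,z|V})^2}_D ,
\end{equation}
where $z|V\in\Sigma_V$ is the restriction of $z$.

Average \eqref{eqn: decoded} over $U$, and condition on the $t$ chosen positions and on the equations at all other positions. What remains of $(U,V)$ is a pair of questions in $G(\Sys)^{\otimes t}$. Let the players of that game enlarge $\{(A^U_{s,z})^2\}_z$ and $\{(A^V_{s,z'})^2\}_{z'}$ to POVMs, measure them, and report the entries at the chosen positions. They win whenever $z'=z|V$. So the average of \eqref{eqn: decoded} is at most $\omega_{qa}(G(\Sys)^{\otimes t})$.
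\end{proof}

The next lemma replaces a bound in one state by a bound in operator norm. It is what allows us to treat states which are not maximally entangled with no logarithmic loss.

\begin{lem}\label{lem: density}
Let $\{L_i\}$ be finitely many self-adjoint matrices and let $\lambda=\sum_i\ip{L_i}{L_i}_D$. There are a matrix $\widetilde D\ge0$ with $\Tr\widetilde D^2\le2$ and a contraction $T$ such that the matrices $Y_i=T^*L_iT$ satisfy
\[
\widetilde DY_i\widetilde D=DL_iD\qquad\text{and}\qquad\Big\|\sum_iY_iXY_i\Big\|_2\le\lambda\|X\|_2\quad\text{for all }X.
\]
\end{lem}

\begin{proof}
If $\lambda=0$, then every $L_i$ vanishes, so assume $\lambda>0$. Let $Z_i=D^{1/2}L_iD^{1/2}$ and $\sigma=\lambda^{-1}\sum_iZ_i^2$. Then $\sigma$ is a density matrix, and each $Z_i$ is supported on its range. Taking inverses on that range, put $N_i=\sigma^{-1/4}Z_i\sigma^{-1/4}$ and $\Psi(X)=\sum_iN_iXN_i$.

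The map $\Psi$ is positive, it is self-adjoint for the Hilbert--Schmidt inner product, and $\Psi(\sigma^{1/2})=\lambda\sigma^{1/2}$. Each nonzero eigenvalue of $\Psi$ has a self-adjoint eigenvector $X$ supported on the range of $\sigma$, so that $\pm X\le C\sigma^{1/2}$ for some $C$. Applying powers of $\Psi$ to this inequality shows that the eigenvalue has absolute value at most $\lambda$. Thus $\Psi$ has norm $\lambda$.

Let $B=D^{1/2}\sigma^{1/4}$, so that $DL_iD=BN_iB^*$ and $\Tr BB^*=\Tr D\sigma^{1/2}\le1$. Put $\widetilde D=(D^2+BB^*)^{1/2}$. Then $T=D\widetilde D^{-1}$ and $S=B^*\widetilde D^{-1}$ are contractions, and
\[
Y_i=\widetilde D^{-1}DL_iD\widetilde D^{-1}=S^*N_iS .
\]
Therefore $\sum_iY_iXY_i=S^*\Psi(SXS^*)S$, which gives the bound.
\end{proof}

\begin{prop}\label{prop: level one}
Fix a context $U$, and let $\rho=\sqrt k/(k-1)$. Let $L_{s,z}$, for $s\ne0$ and $z\in\Sigma_U$, be self-adjoint matrices with $\sum_zL_{s,z}^2\le I$ and $\|L_{s,z}\|\le\delta$. Put
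\[
\Phi=\E_s\sum_z\ip{A^U_{s,z}}{L_{s,z}}_D,\qquad\lambda=\E_s\sum_z\ip{L_{s,z}}{L_{s,z}}_D .
\]
Then $\Phi^2\le4(\rho^2+\sqrt2\,\rho\lambda+\delta)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem: density} to the family $(k-1)^{-1/2}L_{s,z}$, and put $Y_{s,z}=T^*L_{s,z}T$ and $m=\Tr\widetilde D^2\le2$. Then $\sum_zY_{s,z}^2\le I$ and $\|Y_{s,z}\|\le\delta$, and the map $\Theta(X)=\E_s\sum_zY_{s,z}XY_{s,z}$ has norm at most $\lambda$ on Hilbert--Schmidt space. For uniformly random $c\in\mathcal Q_U$, define random self-adjoint matrices
\[
Y_s=\sum_z(-1)^{z(c(s))}Y_{s,z},\qquad M_a=\E_s(-1)^{a\cdot s}Y_s .
\]
The definition of $A^U_{s,z}$ gives $\Phi=\E_c\sum_a\ip{E^c_a}{M_a}_{\widetilde D}$. Applying Cauchy--Schwarz to the matrices $(E^c_a)^{1/2}\widetilde D$ and $(E^c_a)^{1/2}\widetilde DM_a$, we obtain
\[
\Phi^2\le m\,\E_c\sum_a\ip{E^c_a}{M_a^2}_{\widetilde D}.
\]
Write $M_a^2=Q+\Delta_a$, where
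\[
Q=\frac1{(k-1)^2}\sum_sY_s^2,\qquad\Delta_a=\frac1{(k-1)^2}\sum_{s_1\ne s_2}(-1)^{a\cdot(s_1+s_2)}Y_{s_1}Y_{s_2}.
\]
The matrix $Q$ does not depend on $a$, and $\E_cQ\le(k-1)^{-1}I\le\rho^2I$. Also $\sum_a\ip{E^c_a}{E^c_a}_{\widetilde D}\le m$. A second application of Cauchy--Schwarz gives
\begin{equation}\label{eqn: two terms}
\Phi^2\le m^2\rho^2+m^{3/2}\Big(\E_c\sum_a\ip{\Delta_a}{\Delta_a}_{\widetilde D}\Big)^{1/2}.
\end{equation}
Summing the characters over $a$, we find
\begin{equation}\label{eqn: fourth moment}
\E_c\sum_a\ip{\Delta_a}{\Delta_a}_{\widetilde D}=\frac k{(k-1)^4}\sum_{s_1+s_2=s_3+s_4\ne0}\E_c\Tr\big(Y_{s_1}Y_{s_2}\widetilde DY_{s_3}Y_{s_4}\widetilde D\big),
\end{equation}
where all the $s_i$ are nonzero. There are two kinds of terms.

First suppose that $\{s_3,s_4\}=\{s_1,s_2\}$. For any matrix $X$ we have $|\Tr(X\widetilde DX\widetilde D)|\le\Tr(X\widetilde DX^*\widetilde D)$. The vectors $c(s_1)$ and $c(s_2)$ are independent and uniform, so both orderings of $(s_3,s_4)$ give terms bounded by
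\[
\sum_{z,z'}\Tr\big(Y_{s_1,z}Y_{s_2,z'}\widetilde DY_{s_2,z'}Y_{s_1,z}\widetilde D\big).
\]
This expression is nonnegative for all $s_1,s_2$, and its sum over all pairs is $(k-1)^2\Tr(\Theta^2(\widetilde D)\widetilde D)\le(k-1)^2\lambda^2m$. Terms of the first kind therefore contribute at most $2\rho^2\lambda^2m$ to \eqref{eqn: fourth moment}.

In each of the remaining $(k-1)(k-2)(k-4)$ terms, $s_1,s_2,s_3$ are linearly independent and $s_4$ is their sum. Averaging over $c$ forces the four indices $z$ to coincide. The term is thus bounded in absolute value by
\[
\sum_z\big|\Tr\big(Y_{s_1,z}Y_{s_2,z}\widetilde DY_{s_3,z}Y_{s_4,z}\widetilde D\big)\big|\le\delta^2\sum_z\|Y_{s_2,z}\widetilde D\|_2\|Y_{s_4,z}\widetilde D\|_2\le\delta^2m .
\]
Together these terms contribute at most $\delta^2m$. Hence \eqref{eqn: fourth moment} is at most $m(\sqrt2\rho\lambda+\delta)^2$, and \eqref{eqn: two terms} completes the proof.
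\end{proof}

\begin{thm}\label{thm: reduction}
For all $k=4^h\ge16$, $w\ge1$ and $\gamma>0$, there is $r$ with the following property. If $\Sys$ has width at most $w$ and $\omega_{qa}(G(\Sys))\le1-\gamma$, then $\omega_{qa}(G_{k,r}(\Sys))\le9/\sqrt k$.
\end{thm}

\begin{proof}
Let $\delta=\rho^2/20$. By Theorem \ref{thm: dsv} and Lemma \ref{lem: collision}, we can choose first $t$ and then $N$, depending only on $k,w,\gamma$, so that for $r=tN$ every strategy has $\sqrt\kappa/\delta\le\rho/20$.

For $A=A^U_{s,z}$, write $A=L+H$ with $L=A\,\mathbf 1_{[0,\delta]}(|A|)$. Then $|L|\le|A|$ and $|H|\le A^2/\delta$. Abbreviate $\E_U\E_s\sum_z$ to $\sum'$, and put $\Phi=\sum'\ip AL_D$ and $\lambda=\sum'\ip LL_D$. Both $W_A-\Phi=\sum'\ip HA_D$ and $\Phi-\lambda=\sum'\ip HL_D$ have absolute value at most
\[
\frac1\delta{\sum}'\ip{A^2}{|A|}_D\le\frac1\delta\Big({\sum}'\ip{A^2}I_D\Big)^{1/2}\Big({\sum}'\ip{A^2}{A^2}_D\Big)^{1/2}\le\frac{\sqrt\kappa}\delta\le\frac\rho{20}.
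\]
Here we used Cauchy--Schwarz for the positive functionals $\ip{A^2}{\,\cdot\,}_D$, and then \eqref{eqn: parseval}.

Proposition \ref{prop: level one} applies to the matrices $L$ for each $U$. Averaging over $U$ and using Jensen's inequality gives $\Phi^2\le4(\rho^2+\sqrt2\rho\lambda+\delta)$. Thus $u=\Phi/\rho$ satisfies
\[
u^2\le4\Big(1+\sqrt2\Big(u+\frac1{20}\Big)+\frac1{20}\Big)\le4\sqrt2\,u+\frac92,
\]
and so $u\le9/\sqrt2$. Since $\rho\le\frac{16}{15}k^{-1/2}$, we obtain $W_A\le(9/\sqrt2+1/20)\rho\le7/\sqrt k$. The same argument applies to $W_B$, and Lemma \ref{lem: fourier} finishes the proof.
\end{proof}

We arrive at the first of our main results.

\begin{thm}\label{thm: outputs}
For every $k\ge2$ there is a game $G$ with $k$ outputs such that $\omega_{qc}(G)=1$ and $\omega_{qa}(G)\le18/\sqrt k$. Consequently
\[
\frac{\sqrt k}{18}\le\Lout(k)\le16\sqrt k .
\]
\end{thm}

\begin{proof}
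For $k<16$ a game which is always won will do. Otherwise choose $h\ge2$ with $4^h\le k<4^{h+1}$. Apply Lemma \ref{lem: completeness} and Theorem \ref{thm: reduction}, with $4^h$ outputs, to the system $\Sys_0$ of Theorem \ref{thm: gyz}, and declare the remaining outputs to be losing. The quantum value is at most $9\cdot2^{-h}\le18/\sqrt k$. The upper bound is Theorem \ref{thm: upper}.
\end{proof}

\section{Games with few inputs}\label{sec: inputs}

In this section we show that Proposition \ref{prop: upper inputs} is sharp even when $\omega_{loc}$ is replaced by $\omega_{qa}$. Ordinary parallel repetition multiplies the number of Alice's inputs, so we repeat a game while keeping her input fixed. The value of such a repetition is controlled by strategies in which she is allowed to abstain.

\begin{defn}
Let $T$ be a game with a deterministic rule, in which the inputs $x$ and $y$ are independent. In the game $T^{[r]}$, Alice receives one input $x$, and Bob receives $r$ independent inputs $y_1,\dots,y_r$. They return $(a_i)_{i\le r}$ and $(b_i)_{i\le r}$, and they win if $(a_i,b_i)$ wins $T$ on $(x,y_i)$ in every round $i$.

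A \textit{lossy strategy} for $T$ is a correlation in $C_q$ in which Alice has an additional output $\perp$. Its \textit{efficiency} is the probability that she does not return $\perp$. Its \textit{error} is the probability that she does not return $\perp$ and the players lose.
\end{defn}

\begin{lem}\label{lem: repetition}
Let $\omega=\inf_r\omega_{qa}(T^{[r]})$. For every $\epsilon>0$, the game $T$ has a lossy strategy with efficiency at least $\omega-\epsilon$ and error at most $\epsilon$.
\end{lem}

\begin{proof}
Let $r$ be large, and take a strategy $(D,E_{x,a},F_{y,b})$ which wins $T^{[r]}$ with probability at least $\omega-\epsilon/2$. Here $y,a,b$ denote $r$-tuples. Let $\pi_s$ be the probability of winning $s$ rounds $i_1,\dots,i_s$ chosen independently and uniformly. The sequence $\pi_s$ is nonincreasing, starts at $1$, and stays at least $\omega-\epsilon/2$. So there is $s\le2/\epsilon$ with $\pi_s-\pi_{s+1}\le\epsilon/2$.

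Fix $i_1,\dots,i_s$. A \textit{record} $u$ is a possible list of Bob's inputs and outputs in these rounds. The number of records is bounded by a number $L$ independent of $r$. Let $Z_u(y)$ be the sum of those $F_{y,b}$ for which $(y,b)$ has record $u$, and let $Z^i_{u,\beta}(y)$ be the part of this sum with $b_i=\beta$. For a round $i$ and an input $v$ of Bob in $T$, put
\[
\sigma=\bigoplus_uD\,\E[Z_u]\,D,\qquad\sigma^{i,v}_\beta=\bigoplus_uD\,\E[Z^i_{u,\beta}\mid y_i=v]\,D .
\]
Then $\sigma$ is a density matrix. For fixed $u$, the $r$ random matrices $(\E[Z_u\mid y_i]-\E[Z_u])D$ are mutually orthogonal components of $Z_uD$, and $\|Z_uD\|_2\le1$. Bessel's inequality and Remark \ref{rem: normal form} give
\begin{equation}\label{eqn: bessel}
\E_{i,v}\Big\|\sum_\beta\sigma_\beta^{i,v}-\sigma\Big\|_1\le\frac L{\sqrt r}.
\end{equation}

Let $\widetilde E^i_{x,\alpha}$ be the block diagonal matrix whose block $u$ is the sum of the $E_{x,a}$ such that $a_i=\alpha$ and $a$ wins the rounds $i_1,\dots,i_s$ against $u$. Assign the defect of this family to the output $\perp$. Then $\Tr(\widetilde E^i_{x,\alpha}\sigma_\beta^{i,v})$ is the probability in the original strategy, given $x$ and $y_i=v$, that these $s$ rounds are won and $(a_i,b_i)=(\alpha,\beta)$. Averaged over $i_1,\dots,i_s$ and $i$, this array has efficiency $\pi_s$ and error $\pi_s-\pi_{s+1}$.

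Lemma \ref{lem: rounding} supplies POVMs for Bob which, together with $\sigma^{1/2}$ and $\widetilde E^i_{x,\alpha}$, form a lossy strategy. By \eqref{eqn: bessel} and concavity, the average efficiency and error change by at most $2(L/\sqrt r)^{1/2}+L/\sqrt r$. This is less than $\epsilon/2$ when $r$ is large. Since $C_q$ is convex, the average of these strategies is the one we want.
\end{proof}

\begin{defn}
Let $\Sys$ be a linear system, and let $\mathcal F$ be the set of all maps $\phi:\{1,\dots,n\}\to J$. In the game $T_n(\Sys)$, Alice receives a uniformly random $x\in\{1,\dots,n\}$ and returns bits $(a_\phi)_{\phi\in\mathcal F}$. Independently, Bob receives $e\sim\mu$ and returns solutions $(z^\phi)_{\phi\in\mathcal F}$ in $\Sigma_e$. They win if $a_\phi=z^\phi_{\phi(x)}$ for every $\phi$ with $\phi(x)\in S_e$.
\end{defn}

Thus one copy of $\Sys$ is played for each way of distributing its variables among Alice's inputs.

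\begin{lem}\label{lem: lossy}
Suppose that $\omega_{qa}(G(\Sys))\le1-\gamma$. If $T_n(\Sys)$ has a lossy strategy with efficiency $\eta>0$ and error $\epsilon$, and $\nu=n\eta/|J|$, then
\[
\gamma\le n\epsilon/\nu+2\nu^{-1/4}+\nu^{-1/2}.
\]
\end{lem}

\begin{proof}
Write the strategy as $(D,E_{x,a},F_{e,b})$ and put $P_x=I-E_{x,\perp}$. For $\phi\in\mathcal F$, $j\in J$ and $t\in\F_2$, define
\[
\sigma=\frac1{n\eta}\sum_xDP_xD,\qquad\sigma^\phi_{j,t}=\frac1\nu\sum_{x:\,\phi(x)=j}\ \sum_{a\ne\perp:\,a_\phi=t}DE_{x,a}D .
\]
Then $\sigma$ is a density matrix, and
\[
\sigma^\phi_{j,0}+\sigma^\phi_{j,1}-\sigma=\frac1\nu\sum_x\big(\mathbf 1[\phi(x)=j]-|J|^{-1}\big)DP_xD .
\]
For uniformly random $\phi$, the scalar coefficients in parentheses are independent and centered, with variance at most $|J|^{-1}$. Hence
\begin{equation}\label{eqn: sampling}
\E_\phi\|\sigma^\phi_{j,0}+\sigma^\phi_{j,1}-\sigma\|_1\le\frac1\nu\Big(\frac1{|J|}\sum_x\|P_xD\|_2^2\Big)^{1/2}\le\nu^{-1/2}.
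\end{equation}

Let $\{F^\phi_{e,z}\}_{z\in\Sigma_e}$ be the marginal of Bob's POVM on the entry $z^\phi$. Each $x$ contributes to $\sigma^\phi_{j,t}$ for only one $j$, and a disagreement in the entry $\phi$ loses $T_n(\Sys)$. So for every $\phi$,
\begin{equation}\label{eqn: losing}
\sum_e\frac{\mu(e)}{|S_e|}\sum_{j\in S_e}\ \sum_{t,z:\,z_j\ne t}\Tr\big(\sigma^\phi_{j,t}F^\phi_{e,z}\big)\le\frac{n\epsilon}\nu .
\end{equation}
Now play $G(\Sys)$ with the matrix $\sigma^{1/2}$ in place of $D$. On an equation $e$ use $\{F^\phi_{e,z}\}_z$, and on a variable $j$ use the POVM which Lemma \ref{lem: rounding} associates with $\{\sigma^\phi_{j,t}\}_t$. By \eqref{eqn: sampling}, \eqref{eqn: losing} and concavity, the losing probability, averaged over $\phi$, is at most $n\epsilon/\nu+2\nu^{-1/4}+\nu^{-1/2}$. It is at least $\gamma$ by hypothesis.
\end{proof}

Our second main result follows.

\begin{thm}\label{thm: inputs}
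There is a universal constant $C$ such that, for every $n$, there is a game $G$ in which Alice has $n$ inputs, $\omega_{qc}(G)=1$ and $\omega_{qa}(G)\le C/n$. Consequently
\[
n/C\le\Lin(n)\le2n-1 .
\]
\end{thm}

\begin{proof}
Let $T=T_n(\Sys_0)$ and $\gamma=1-\omega_{qa}(G(\Sys_0))>0$. Every $T^{[r]}$ has a perfect commuting strategy. To see this, take one tensor factor $\mathcal A$ for each pair $(\phi,i)$, with the product trace. In that factor Alice measures $X_{\phi(x)}$, and Bob jointly measures the $X_j$ belonging to his $i$th equation.

Let $\omega=\inf_r\omega_{qa}(T^{[r]})$ and $\nu=n\omega/|J|$. If $\nu\ge1$, then Lemmas \ref{lem: repetition} and \ref{lem: lossy}, with $\epsilon\to0$, give $\gamma\le3\nu^{-1/4}$. In every case $\nu\le81\gamma^{-4}$. Hence some $T^{[r]}$ has quantum value at most $C/n$, where $C=82|J|\gamma^{-4}$. The upper bound is Proposition \ref{prop: upper inputs}.
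\end{proof}

\section{Applications to operator systems and computability}\label{sec: applications}

We first restate Theorem \ref{thm: outputs} in terms of operator systems. Let $\mathcal S_{n,k}$ be the span of the $n$ canonical PVMs in the full C*-algebra of the free product of $n$ copies of $\mathbb Z_k$. By \cite[Theorem 3.1]{lupini}, the states on $\mathcal S_{n,k}\otimes_{\min}\mathcal S_{n,k}$ and on $\mathcal S_{n,k}\otimes_c\mathcal S_{n,k}$ correspond to $C_{qa}$ and $C_{qc}$, respectively. Self-adjoint tensors are Bell functionals, and their two norms are $\omega_{qa}$ and $\omega_{qc}$. So the supremum over $n$ of the norm of the identity map
\[
\mathcal S_{n,k}\otimes_{\min}\mathcal S_{n,k}\to\mathcal S_{n,k}\otimes_c\mathcal S_{n,k}
\]
on self-adjoint elements lies between $\sqrt k/18$ and $16\sqrt k$.

Dually, we can say how much noise is needed to make a commuting correlation quantum approximate. By \cite[Theorem 6.3]{ar}, the correlations $p$ below are exactly those given by states on quantum commuting operator systems with $k$ outputs.

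\begin{cor}
Let $k\ge2$.
\begin{enumerate}
\item For every $p\in C_{qc}$ with $k$ outputs there is $p'\in C_{qa}$ such that $\lambda p+(1-\lambda)p'\in C_{qa}$ whenever $0\le\lambda\le1/(9\sqrt k)$.
\item There is $p\in C_{qc}$ with $k$ outputs such that $\lambda p+(1-\lambda)p'\notin C_{qa}$ for every correlation $p'$ and every $\lambda$ with $18/\sqrt k<\lambda\le1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm: upper} and the Hahn--Banach theorem, $p$ lies in $16\sqrt k$ times the convex hull of $C_{qa}\cup-C_{qa}$. Thus $p=sp''-tp'$ with $p',p''\in C_{qa}$, $s,t\ge0$ and $s+t=16\sqrt k$. Normalization gives $s-t=1$, so $s\le9\sqrt k$. The mixture with $\lambda=1/s$ is $p''$, and smaller values of $\lambda$ follow by convexity. For the second statement, take a perfect strategy for the game of Theorem \ref{thm: outputs}. The mixture wins with probability at least $\lambda$.
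\end{proof}

We turn to computability. Taller and Vidick \cite{tv} deduced the following from \cite{mipre,dong}. There is $\gamma>0$ such that, for every sufficiently small $\epsilon>0$, one can compute from a Turing machine a linear system $\Sys$ of width at most $3$, with $\omega_{qa}(G(\Sys))\ge1-\epsilon$ if the machine halts and $\omega_{qa}(G(\Sys))\le1-\gamma$ otherwise. To use this, we need an approximate form of Lemma \ref{lem: completeness}.

\begin{lem}\label{lem: approximate completeness}
If $\Sys$ has width at most $3$ and $\omega_{qa}(G(\Sys))\ge1-\epsilon$, then $\omega_{qa}(G_{k,r}(\Sys))\ge1-36r\epsilon$.
\end{lem}

\begin{proof}
It suffices to start from a finite-dimensional strategy for $G(\Sys)$, in normal form, which loses with probability at most $\epsilon$. Let $A^e_j$ and $B_j$ be the self-adjoint contractions giving the sign $(-1)^{z_j}$ for the POVM of the equation $e$ and for the POVM of the variable $j$. Let $\epsilon_e$ be the sum over $j\in S_e$ of the losing probabilities on $(e,j)$. Then $\E_e\epsilon_e\le3\epsilon$ and $\ip{A^e_j}{B_j}_D\ge1-2\epsilon_e$.

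The players of $G_{k,r}(\Sys)$ use $D^{\otimes r}$. In position $i$, a player measures the POVM of the equation $u_i$ if it is part of the question. Otherwise he measures the POVM of the one variable which occurs there, if there is one. He then evaluates his map $K\to\mathcal L_U$ at the values obtained. This gives a linear functional $s\mapsto a\cdot s$, and he returns $a$. The players win if, in every position, their partial assignments have a common extension to a solution of $e=u_i$.

This imposes at most three conditions per position. Each requires two measured bits to agree, or, when $|S_e|\le2$, requires the measured bits to satisfy $e$. In the latter case note that $A^e_j=(-1)^{b_e}A^e_{j'}$ if $S_e=\{j,j'\}$, and $A^e_j=(-1)^{b_e}I$ if $S_e=\{j\}$. Vectors of norm at most $1$ with $\ip\xi\zeta\ge1-\theta$ and $\ip{\xi'}\zeta\ge1-\theta$ satisfy $\ip\xi{\xi'}\ge1-4\theta$, including when $\xi=\xi'$. Applying this to the form $\ip\cdot\cdot_D$ shows that each condition fails with probability at most $4\epsilon_e$. A union bound completes the proof.
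\end{proof}

\begin{thm}\label{thm: computability}
For games with $k$ outputs, a semidefinite program of polynomial size approximates both $\omega_{qa}$ and $\omega_{qc}$ within a factor $2\sqrt{3k}$. On the other hand, for every $k=4^h\ge256$ and every $\epsilon>0$, no algorithm distinguishes games with $k$ outputs and $\omega_{qa}\ge1-\epsilon$ from those with $\omega_{qa}\le9/\sqrt k$.
\end{thm}

\begin{proof}
A family of vectors $\{u_a\}$ has the form $\sqrt{\alpha(a)}\,U\ket a$, with $U$ a contraction, exactly when its Gram matrix is at most $\operatorname{diag}(\alpha)$. So $\Gamma$ is the value of a semidefinite program, and the first statement follows from Theorem \ref{thm: upper}.

For the second, take $r$ from Theorem \ref{thm: reduction}, with $w=3$ and with the constant $\gamma$ of \cite{tv}. Given a Turing machine, compute the system $\Sys$ of \cite{tv} with completeness error at most $\epsilon/(36r)$. By Lemma \ref{lem: approximate completeness} and Theorem \ref{thm: reduction}, an algorithm as in the statement, applied to $G_{k,r}(\Sys)$, would decide the halting problem.
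\end{proof}

\begin{rem}
This gives a proof of the lower bound on $\Lout$ which does not use Theorem \ref{thm: gyz}. The value $\omega_{qc}$ can be computably approximated from above \cite{npa}. If $\omega_{qc}(G_{k,r}(\Sys))<1-\epsilon$ held for every machine that does not halt, we could therefore enumerate those machines. So one of these games has $\omega_{qc}\ge1-\epsilon$ and $\omega_{qa}\le9/\sqrt k$.
\end{rem}

\end{document}
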